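# Abstract maps of algebraic points, reduction mod $p$ and rigidity

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $X$ and $Y$ be varieties over a number field $K$. Varieties and curves are smooth, projective and geometrically connected unless they are introduced as subvarieties or fibre products. By an *abstract map* from $X$ to $Y$ we mean a map of sets $\phi: X(\overline K)\to Y(\overline K)$ that commutes with $G_K=\mathrm{Gal}(\overline K/K)$. Choose smooth projective models outside a finite set $S$ of places, and extend each place of $K$ to $\overline K$. For $v\notin S$ we say that $\phi$ *specialises mod $v$* if it fits into a commutative diagram of sets

$$\begin{array}{ccc} X(\overline K) & \xrightarrow{\phi} & Y(\overline K) \\ sp_v \downarrow & & \downarrow sp_v \\ X_v(\overline k_v) & \xrightarrow{\phi_v} & Y_v(\overline k_v). \end{array}$$

**Question 1** *Is an abstract map that specialises mod $v$ for almost all $v$ a morphism?*

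Khare and Prasad [KP] asked the corresponding question for endomorphisms of a Mordell-Weil group. Its pointwise form is the support problem of [CS], which Larsen [L] solved for all abelian varieties. In their last section Khare and Prasad ask about arbitrary maps between the rational points of varieties, in particular of flag varieties. Question 1 is the version for algebraic points. For flag varieties both versions have a negative answer (Section 5). When the target is an abelian variety the answer is positive under much weaker hypotheses.

**Theorem 1** *Let $\phi$ be an abstract map from a variety $X$ to an abelian variety $A$. Then $\phi$ is a morphism in each of the following cases.*

1. *$\phi$ specialises mod $v$ for infinitely many $v$.*
2. *$\phi$ is continuous in the $v$-adic topology for one finite place $v$.*

Our main result is that for most curves no hypothesis about reduction is needed to recover the curve. Put $\mathcal L(X)=\{K(x): x\in X(\overline K)\}$. An inclusion $\mathcal L(X)\subset\mathcal L(Y)$ gives an abstract map with $K(\phi(x))=K(x)$, chosen one Galois orbit at a time. If $X$ is a curve of genus at least 2, this map has finite fibres by Faltings's theorem [F1]. Mazur and Rubin [MR, Question 1.9] asked the following.

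**Question 2** *Let $X$ and $Y$ be curves over $K$ with $\mathcal L(X)=\mathcal L(Y)$. Are $X$ and $Y$ isomorphic over $\overline K$?*

They proved this when one of the curves has genus 0. Kim and Yu [KY] study elliptic curves, and show that a curve without CM is determined by the fields generated by its torsion points. We know of no earlier answer for a curve of genus at least 2.

**Theorem 2** *For each $g\ge4$ there is a dense Zariski open subset $U_g$ of the moduli space of curves of genus $g$ with the following property. Let $K$ be any number field, let $Y$ be a curve over $K$ that lies in $U_g$, and let $X$ be any curve over $K$ with $\mathcal L(X)=\mathcal L(Y)$.*

1. *If $g\ge 6$, then $X$ and $Y$ are isomorphic over $K$.*
2. *If $g=4$ or $5$, the same holds provided that $X$ lies in some $U_{g'}$.*

Thus a general curve of genus at least 6 is determined, among all curves, by the number fields that its points generate. Question 2 remains open for the curves not covered by the theorem, for instance for two hyperelliptic curves.

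Theorem 2 rests on a criterion for one curve to cover another. Let $W_k(Y)$ be the variety of classes of effective divisors of degree $k$ on $Y$. Call such a divisor $D$ *mobile* if $h^0(D)\ge2$, or if its class lies on a translate of a non-zero abelian subvariety contained in $W_k(Y)$.

**Theorem 3** *Let $X$, $Y$ be curves over $K$, with $Y$ of genus at least 2. Let $\pi:X\to\mathbf P^1$ be a map of degree $d\geq 2$ over $\overline K$ whose monodromy group contains a $d$-cycle. Assume that no divisor $dy$, $y\in Y(\overline K)$, is mobile. Then at least one of the following holds.*

1. *There is a non-constant morphism $X\to Y$ over $\overline K$.*
2. *There are a number field $M\supset K$ and an infinite set $T\subset M$ such that the union of the sets $Y(M(x))$, over all $x$ with $\pi(x)\in T$, is finite.*

*In particular, if there is an abstract map from $X$ to $Y$ with finite fibres, then 1 holds.*

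We prove Theorem 1 in Section 2, using the reciprocity law for Tate's pairing. Section 3 is the heart of the paper. There we cannot bound the rank of an abelian variety over the fibres of $\pi$, and instead use reciprocity to control the position of the Mordell-Weil group at one $p$-adic place. This leads to a local version of the support problem, which we solve. Theorems 3 and 2 are deduced in Section 4.

## 2 Rigidity for maps to abelian varieties

Let $A^\vee$ be the dual of $A$, and let $M\supset K$ be a number field. We use the following properties of Tate's pairings $\langle\ ,\ \rangle_w:A(M_w)\times H^1(M_w,A^\vee)\to\mathbf Q/\mathbf Z$ (see [Mi, Ch. I]). For finite $w$ the pairing is a Pontryagin duality. Trace is adjoint to restriction, and restriction to corestriction. For global $P$ and $\eta$ we have the reciprocity law $\sum_w\langle P,\eta\rangle_w=0$.

The first lemma is well known.

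**Lemma 1** *For a finite place $w$, the map $H^1(M,A^\vee)\to H^1(M_w,A^\vee)$ is surjective.*

**Proof:** Let $P$ be an element of the pro-$\ell$ part of $A(M_w)$ that is orthogonal to the image. By Poitou-Tate duality, its Kummer class mod $\ell^k$ comes from a class in $H^1(M,A[\ell^k])$ that vanishes at all places other than $w$. By Chebotarev's theorem such classes lie in $H^1(M(A[\ell^k])/M,A[\ell^k])$. The order of this group is bounded independently of $k$ [KP, Lemma 2].

By compactness, the Kummer class of $P$ comes from a torsion element of $H^1(M,T_\ell A)$ that vanishes away from $w$. The torsion subgroup of $H^1(M,T_\ell A)$ is $A(M)[\ell^\infty]$, and it injects into the local cohomology at every finite place. Hence $P=0$. ∎

Extend $\phi$ additively to zero-cycles on $X_{\overline K}$. It sends $M$-rational cycles to $A(M)$.

**Proposition 1** *Under either hypothesis of Theorem 1, $\phi$ vanishes on cycles that are rationally equivalent to zero.*

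**Proof:** The hypotheses pass to the normalisation of any curve in $X$, so we may assume that $X$ is a curve. Let $D_0\sim D_1$ be effective divisors over some $M$. Let $w$ be the place of $M$ induced by a place $v$ as in the theorem. Let $\xi$ be a continuous character of $A(M_w)$, which in case 1 we take to factor through $sp_w$. It suffices to show that $\xi(\phi(D_0))=\xi(\phi(D_1))$. In case 1 this is enough because a non-zero point reduces to zero at only finitely many places.

By Lemma 1, $\xi=\langle\cdot,\eta\rangle_w$ for some $\eta\in H^1(M,A^\vee)$. Let $\Sigma$ be the finite set of places $u\ne w$ at which $\eta$ is non-zero, and let $M'/M$ be a finite extension that kills $\eta$. Choose a reduced divisor $H$ of large degree all of whose residue fields contain $M'$. Then $H\sim D_0+E\sim D_1+E$ with $E$ effective.

By weak approximation in the projective space $|H|$, we find a member $H_i$ close to $D_i+E$ at $w$ and close to $H$ at the places of $\Sigma$. For $u\in\Sigma$, Krasner's lemma shows that $\phi(H_i)$ is a sum of traces from extensions of $M_u$ that kill $\eta$. So $\langle\phi(H_i),\eta\rangle_u=0$, and reciprocity gives $\xi(\phi(H_i))=0$.

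The geometric points of $H_i$ are $w$-adically close to those of $D_i+E$. Under either hypothesis, therefore, $\xi(\phi(D_i+E))=\xi(\phi(H_i))=0$ for $i=0,1$. ∎

**Lemma 2** *If $B$ is an abelian variety over $K$, every $G_K$-equivariant group homomorphism $\psi:B(\overline K)\to A(\overline K)$ lies in $\mathrm{Hom}_K(B,A)$.*

**Proof:** By [F1], $\mathrm{Hom}_K(B,A)\otimes\mathbf Z_\ell=\mathrm{Hom}_{G_K}(T_\ell B,T_\ell A)$. So for each $n$ some $\alpha\in\mathrm{Hom}_K(B,A)$ agrees with $\psi$ on $B[n]$. Then $\psi-\alpha=n\psi'$ with $\psi'$ equivariant.

Let $P$ be a tuple of $h$ points in $B(L)$, with $L$ a number field. We get $\psi(P)\in \mathrm{Hom}_K(B,A)P+nA(L)^h$ for all $n$. As $A(L)$ is finitely generated, $\psi(P)=\alpha(P)$ for some $\alpha$. Since $\mathrm{Hom}_K(B,A)$ has finite rank, one finite tuple determines $\alpha$. Adding arbitrary points to this tuple shows that $\psi=\alpha$. ∎

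**Proof of Theorem 1:** By Proposition 1, $\phi$ induces a homomorphism on the Chow group of zero-cycles of degree 0 on $X_{\overline K}$. By Roitman's theorem [Ro], the Albanese map on this group is surjective with uniquely divisible kernel. If $z$ in the kernel is fixed by $G_L$, then so is every $z/n$. Hence $\phi(z)\in\bigcap_n nA(L)=0$. So $\phi(x)-\phi(x')=\psi(\mathrm{alb}(x-x'))$ for an equivariant homomorphism $\psi$, and Lemma 2 applies. ∎

**Remark:** Finitely many places do not suffice in case 1. If $A(K)$ is infinite, one can alter the identity of $A$ at the origin by a non-zero point that reduces to zero at all of them.

## 3 Mordell-Weil groups over the fibres of a map to the line

In this section $X$ is a curve over $K$ with Jacobian $J$, the map $\pi:X\to\mathbf P^1$ has degree $d$, and $A\neq0$ is an abelian variety. Both $\pi$ and $A$ are defined over $K$. Fix a place $v\mid p$ of good reduction for $J$ and $A$, an embedding $\overline K\subset\overline K_v$, and a finite extension $F$ of $K_v$. Put $F^{\rm alg}=F\cap\overline K$. The letters $n$ and $N$ always denote powers of $p$.

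Let $t\in F$ be a point over which $\pi$ is unramified, and let $Z=X_t$ be the fibre, with geometric points $x_1,\dots,x_d$. Put $\tau=\pi-t$. The generalised Jacobian $J_Z$ classifies line bundles of degree 0 trivialised along $Z$, and is an extension of $J$ by a torus.

For a divisor $m=\sum m_ix_i$ of degree 0, let $\widetilde m\in J_Z$ be the bundle $\mathcal O(m)$ trivialised by $\tau^{-m_i}$ at $x_i$. For $P\in A(Z)$ put $P(m)=\sum m_iP(x_i)$.

Call a pair $(E,m)$ *$N$-admissible* if $E/F$ is a finite extension over which $Z$, $\mu_N$ and $A^\vee[N]$ split, and $\widetilde m\in NJ_Z(E)$. The last condition provides a function $G\in E(X)^*$ with
$$\mathrm{div}\,G\equiv m \pmod N,\qquad (G/\tau^{m_i})(x_i)=1\quad(1\le i\le d).\tag{1}$$

Let $A(Z)_n$ be the set of $P\in A(Z)$ for which there is an $N$ such that
$$P(m)\in nA(E)\quad\text{for all $N$-admissible pairs }(E,m).$$
This is a subgroup containing $nA(Z)$, so it is open and closed. These subgroups decrease with $n$, and we put $A(Z)_\infty=\bigcap_nA(Z)_n$.

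We prove two propositions. The first is global and the second local.

**Proposition 2** *Let $Z_1,\dots,Z_r$ be the fibres over distinct unramified points $t_1,\dots,t_r\in F$, and fix $n$. There is a number field $M_0$, with $K\subset M_0\subset F$, that has the following property.*

*Let $M/M_0$ be finite, with distinct places $w_1,\dots,w_r$ and $M_0$-isomorphisms $M_{w_k}\cong F$. Then for infinitely many $t\in M$ there are isomorphisms $X_t\otimes_M M_{w_k}\cong Z_k$ under which the whole group $A(X_t)$ maps into $A(Z_k)_n$, for every $k$. One may also require $t$ to have valuation $-1$ at some finite place of $M$.*

**Proposition 3** *There is a finite extension $F_1/K_v$, depending only on $J$ and $A$, with the following property. For all $F$, $Z$, $m$ and all $P\in A(Z)_\infty$, there is an $F_1$-linear map $\alpha:\mathrm{Lie}\,J_{F_1}\to\mathrm{Lie}\,A_{F_1}$ such that*
$$\log P(m)=\alpha(\log m).$$

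Here $\log$ is the $p$-adic logarithm of an abelian variety. The strength of Proposition 3 is that $F_1$ does not grow with $F$.

### 3.1 Proof of Proposition 2

Let $h$ bound the orders of the finite groups $H^1(Z_k,A^\vee[n])$, and put
$$N=n\,|A^\vee[n]|^{dh}.$$
From now on admissible means $N$-admissible.

Let $Z$ be one of the $Z_k$ and let $(E,m)$ be admissible. Let $\theta$ be an element of the free $\mathbf Z/N$-module $\mathrm{Hom}(\mu_N,A^\vee[N])$, and let $f$ be a unit on an $E$-scheme $U$. Write $[f,\theta]$ for the $A^\vee[N]$-torsor obtained by applying $\theta$ to the torsor of $N$-th roots of $f$. Write $[f,\theta,m]$ for the torsor on $U\times Z$ that equals $[f,m_i\theta]$ on $U\times x_i$.

When $n\theta=0$ we regard these as $A^\vee[n]$-torsors, through the map $\mu_N\to\mu_n$. The classes $[f,\theta]$ with $f\in E^*$ and $n\theta=0$ generate $H^1(E,A^\vee[n])$.

Let $\Xi\subset H^1(Z,A^\vee[n])$ be generated by all the classes $\mathrm{cor}_{E/F}[f,\theta,m]$, with $(E,m)$ admissible, $f\in E^*$ and $n\theta=0$. Pairing such a class with $P\in A(Z)$ gives the pairing over $E$ of $P(m)$ with $[f,\theta]$. By local duality,
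$$P\perp\Xi\ \Longrightarrow\ P\in A(Z)_n.\tag{2}$$

We shall realise the classes of $\Xi$ on fibres of *unramified* torsors over a pull-back of $X$. The first step is to spread them out over a line with coordinate $z$. Discs are rigid analytic, and a function is "close to 1" if it is close enough to 1 to be the $N$-th power of a unit.

**Lemma 3** *There are a finite $G_F$-stable set $\mathcal A\subset\overline K^*$ and $A^\vee[N]$-torsors $\eta_\xi$, $\xi\in\Xi$, on $(\mathbf P^1_F-\mathcal A)\times Z$ with the following properties.*

1. *$\eta_\xi$ is trivial over $z=\infty$, and over $z=0$ it is induced by $\xi$.*
2. *For each $a\in\mathcal A$ there are an admissible pair $(F(a),m_a)$, a non-zero $c_a\in F(a)\cap\overline K$ and elements $\theta_{a,\xi}$ such that, over $F(a)$ and on a small punctured disc about $a$,*
$$\eta_\xi\cong[c_a(z-a),\theta_{a,\xi},m_a]\quad\text{for all }\xi.$$

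**Proof:** Write each $\xi$ as a sum of generators $\mathrm{cor}_{E/F}[f,\theta,m]$. In each of them write $f=a/b$ modulo $N$-th powers, where $a$ and $b$ lie in $\overline K$ and each generates $E$ over $F$. We can arrange that no two of all the chosen elements are conjugate over $F$. Replacing $f$ by $(z-a)/(z-b)$ gives $A^\vee[n]$-torsors with property 1. They have the form
$$\eta^0_\xi=\sum_a\mathrm{cor}_{F(a)/F}[z-a,\theta^0_{a,\xi},m_a],\qquad n\theta^0_{a,\xi}=0,$$
where $a$ now runs over all the chosen elements.

Over $F(a)$, the torsor $\eta_\xi^0-[z-a,\theta^0_{a,\xi},m_a]$ extends across $a$. On a small disc $\mathbf D_a$ about $a$, free of the other branch points, it is therefore constant, given by a homomorphism $G_{F(a)}\to A^\vee[n]^d$. As $\xi$ varies we obtain at most $h$ homomorphisms. They cut out an extension $E_a/F(a)$ whose degree $e_a$ divides $N/n$. Because of this divisibility we can choose $\theta_{a,\xi}$ with $e_a\theta_{a,\xi}=\theta^0_{a,\xi}$.

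Choose $a'\in\overline K$ very close to $a$ with $F(a')=E_a$. Let $f_a(z)$ be its minimal polynomial over $F(a)$, and put
$$\eta_\xi=\sum_a\mathrm{cor}_{F(a)/F}[f_a,\theta_{a,\xi},m_a].$$
The function $f_a/(z-a)^{e_a}$ is close to 1 outside a disc about $a$, and this disc shrinks as $a'\to a$. So property 1 persists.

For the same reason, $\eta_\xi-[f_a,\theta_{a,\xi},m_a]$ is, on $\mathbf D_a$, induced by the same constant torsor as before. This constant torsor is trivial over $F(a')$. Near $a'$, the polynomial $f_a$ is $f_a'(a')(z-a')$ times an $N$-th power. Hence property 2 holds when $\mathcal A$ is the set of conjugates of the points $a'$. ∎

We take the data in property 2 to be compatible with conjugation. A subscript $k$ will indicate the objects attached to $Z_k$. The next lemma removes the branch points.

**Lemma 4** *There are $R\in F^{\rm alg}(s)$ with a simple pole at $\infty$, and points $s_0,\dots,s_r\in F^{\rm alg}$, such that the curve*
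$$C=\{(x,s)\in X\times\mathbf P^1:\pi(x)=R(s)\}$$
*has the following properties. Its fibres $C_{s_0},\dots,C_{s_r}$ are étale, and $C_{s_k}\cong Z_k$ over $F$ for $k\ge1$. For each $k\geq1$ and $\xi\in\Xi_k$, there is an étale $A^\vee[N]$-torsor on all of $C$, defined over $F^{\rm alg}$, that is induced by $\xi$ on $C_{s_k}$ and is trivial on $C_{s_j}$ for $j\ne k$.*

**Proof:** Put $R_k(z)=\sum_{a\in\mathcal A_k}1/(c_a(z-a))\in F^{\rm alg}(z)$. Choose $\delta\in|F^*|$ so small that the following hold for every $k$.

- The discs $D_a=\{|z-a|\le\delta\}$, $a\in\mathcal A_k$, are disjoint, miss 0, and lie in $|z|<1/\delta$.
- Property 2 of Lemma 3 holds on $D_a$, and $c_a(z-a)R_k(z)$ is close to 1 there.
- Every $\eta_\xi$ is trivial on $|z|\ge1/\delta$.

For each $a\in\mathcal A_k$ take a function $G_a$ over $F(a)$ that satisfies (1) for $m_a$. Choose a disc $\mathbf D$ about $t_k$ so small that $\pi^{-1}(\mathbf D)=\mathbf D\times Z_k$, and that each $G_a/\tau^{m_{a,i}}$ is close to 1 on the sheet through $x_i$.

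Let $\epsilon\in F^{\rm alg}$ be small and non-zero, and choose $s_k\in F^{\rm alg}$ with $|s_k-t_k|\le|\epsilon|^{2N}$. Define
$$z_k=\frac{s-s_k}{\epsilon^{2N}},\qquad R(s)=s+\epsilon^N\sum_{k=1}^rR_k(z_k).$$
Fix $k$ and write $z=z_k$. As $\epsilon\to0$, the function $(R-t_k)/\epsilon^N-R_k(z)$ tends to 0 uniformly on $|z|\le1/\delta$. For small $\epsilon$ this has two consequences.

(i) On $W=\{|z|\le1/\delta,\ |z-a|\ge\delta\text{ for all }a\in\mathcal A_k\}$, the function $R$ takes values in $\mathbf D$. So $C|_W=W\times Z_k$.

(ii) On $D_a$, the function $c_a(z-a)(R-t_k)/\epsilon^N$ is close to 1. So $R\ne t_k$ on $D_a$, and $R-t_k$ equals $(c_a(z-a))^{-1}$ times an $N$-th power.

Cover the $s$-line by the affinoids $\{|z|\ge1/\delta\}$, $W$ and the $D_a$. Here the union of a Galois orbit of discs is regarded as one disc over $F(a)$. On the corresponding parts of $C$ take the following torsors.

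- Over $|z|\ge1/\delta$, take the trivial torsor.
- Over $W$, take $\eta_\xi$, using (i).
- Over $D_a$, note that $[G_a^{-1},\theta_{a,\xi}]$ extends to an étale torsor on $X-Z_k$ by (1). By (ii), $C|_{D_a}$ maps into $X-Z_k$. Take the pull-back of this torsor.

The first two are isomorphic over $|z|=1/\delta$. Over the circle $|z-a|=\delta$, on the $i$-th sheet, $G_a^{-1}$ equals $(c_a(z-a))^{m_{a,i}}$ times an $N$-th power, by (ii). So the last two are isomorphic there, by Lemma 3.

There are no triple overlaps, so the torsors glue. By rigid GAGA the result is an algebraic torsor on $C_F$. It descends to $F^{\rm alg}$, since $F$ and $F^{\rm alg}$ have the same absolute Galois group.

The point $s_k$ is $z=0$. For small $\epsilon$ the other $s_j$ lie in $|z|>1/\delta$. Finally take for $s_0$ any point of $K$ that has étale fibre and satisfies $|z_k|>1/\delta$ for all $k$. ∎

**Proof of Proposition 2:** Choose $M_0\subset F^{\rm alg}$ so that $R$, the $s_j$, the finitely many torsors of Lemma 4 and their trivialisations on $C_{s_0}$ are defined over $M_0$. Let $M$ be as in the statement.

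Let $\Sigma$ be a finite set of places of $M$ containing the archimedean places and those above $p$. Take it so large that, outside $\Sigma$, $A$ has good reduction and the torsors extend to étale torsors on a proper model of $C$.

By weak approximation there are infinitely many $s\in M$ that are close to $s_k$ at $w_k$ for each $k$, and close to $s_0$ at all other places of $\Sigma$. We may also ask that $s$ have valuation $-1$ at a large place outside $\Sigma$. Then so does $t=R(s)$. The fibre $C_s=X_t$ is isomorphic to $Z_k$ at $w_k$.

Let $P\in A(X_t)$ and $\xi\in\Xi_k$, and let $\eta$ be the restriction to $X_t$ of the torsor attached to $\xi$. Outside $\Sigma$ the class $\eta$ is unramified, so its local pairing with $P$ is zero. At the places of $\Sigma$ other than $w_k$ it is trivial, by Krasner's lemma. At $w_k$ it is induced by $\xi$.

The reciprocity law, applied to the residue fields of $X_t$, shows that the image of $P$ in $A(Z_k)$ is orthogonal to $\xi$. Now apply (2). ∎

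### 3.2 A local support problem: proof of Proposition 3

Put $V=V_pJ\oplus V_pA$. Choose $F_1$ so that the Zariski closure $\mathcal G$ of the image of $G_{F_1}$ in $GL(V)$ is connected. Let $F'$ be a finite extension of $FF_1$ that splits $Z$. The image of $G_{F'}$ is also dense in $\mathcal G$.

The representation $V$ is crystalline, and its Frobenius is pure of weight $-1$ [KM]. Hence, by looking at Frobenius weights, every subrepresentation of a finite sum of spaces $V^{\otimes a}\otimes V^{*\otimes b}$ is graded by $a-b$. By Chevalley's theorem, $\mathcal G$ contains the scalars.

The compatible systems of $p$-power division points of $(\widetilde m,P(m))$ form a torsor under $T_pJ_Z\oplus T_pA$. Extending scalars to $\mathbf Q_p$ gives an affine space $\mathbf A_1\times\mathbf A_2$ under $V_pJ_Z\oplus V_pA$, on which $G_{F'}$ acts. The hypothesis on $P$ has the following consequence.

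$(*)$ *If $\sigma\in G_{F'}$ acts trivially on $V$ and has a fixed point in $\mathbf A_1$, then it acts trivially on $\mathbf A_2$.*

Indeed, for some power $c$ of $p$, the element $\sigma$ fixes a compatible system of division points of $c\widetilde m$. So for every $N$ it fixes a field $E$ such that $(E,cm)$ is $N$-admissible. Hence $\sigma$ fixes an $n$-th division point of $cP(m)$ for every $n$. It also fixes $A[n]$, so it fixes all such division points, and $(*)$ follows.

Let $V_0\cong\mathbf Q_p(1)^{d-1}$ be the kernel of $V_pJ_Z\to V_pJ$. The Zariski closure of the image of $G_{F'}$ in the affine group of $\mathbf A_1\times \mathbf A_2$ maps onto $\mathcal G$. The kernel is unipotent, because the Weil pairing expresses the action on $V_0$ in terms of the action on $V_pA$. So the scalars lift to a cocharacter $\chi$ of this closure. It has weight 1 on $V$ and weight 2 on $V_0$. Take its fixed point as origin.

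The Lie algebra $\mathfrak g$ of the $p$-adic image of $G_{F'}$ is stable under the Zariski closure, and so under $\chi$. Thus $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2$, graded by weight. The part $\mathfrak g_0$ fixes the origin, and $\mathfrak g_2$ consists of translations in $V_0$. An element of $\mathfrak g_1$ has linear part in $\mathrm{Hom}(V_pJ,V_0)$, and translation part in the weight 1 space, which we identify with $V$.

Let $I\subset V$ be the space of these translation parts. It is the space of pure translations in the action of $\mathfrak g$ on $(\mathbf A_1\times\mathbf A_2)/V_0$. So it is stable under $G_{F'}$, and hence under $G_{F_1}$.

We claim that $I\cap V_pA=0$. Suppose that $\xi\in\mathfrak g_1$ has translation part $(0,b)$. For small $c\ne0$, $\exp(c\xi)$ is the image of an element of $G_{F'}$. That element acts trivially on $V$, fixes the origin of $\mathbf A_1$, and translates $\mathbf A_2$ by $cb$. By $(*)$, $b=0$.

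Modulo $V_0+I$, all of $\mathfrak g$ fixes the origin, so an open subgroup of $G_{F'}$ does too. Therefore the Kummer class of $(m,P(m))\in(J\times A)(F')$ vanishes in $H^1(F',V/I)$.

We now use the following facts from [BK, §3]. For crystalline representations $V'$ of $G_{F_1}$, the functor $t_{V'}=D_{\rm dR}(V')/\mathrm{Fil}^0$ is exact. There is a functorial map $\exp:t_{V'}\otimes_{F_1}F'\to H^1(F',V')$, and it is injective when Frobenius has no eigenvalue of weight 0. For the Tate module of an abelian variety, $t_{V'}$ is the Lie algebra and $\exp\circ\log$ is the Kummer map.

It follows that $(\log m,\log P(m))$ maps to zero in $t_{V/I}\otimes F'$. By the claim, $\mathrm{Lie}\,A_{F_1}\to t_{V/I}$ is injective. Choose an $F_1$-linear retraction of it, and let $-\alpha$ be the composite of $\mathrm{Lie}\,J_{F_1}\to t_{V/I}$ with this retraction. Then $\log P(m)=\alpha(\log m)$. ∎

## 4 Rigidity for curves

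We use two facts about a curve $Y$. The mobile divisors of degree $k$ form a Zariski closed subset of the symmetric power $Y^{(k)}$, by Kawamata's theorem [Ka]. Over any fixed number field, all but finitely many rational effective divisors of degree $k$ are mobile, by Faltings's theorem on subvarieties of abelian varieties [F2].

### 4.1 Proof of Theorem 3

We assume that alternative 2 fails and construct a morphism. We may enlarge $K$. Embed $Y$ in its Jacobian $A$ using a rational point.

The curve $Y$ is not hyperelliptic, since otherwise $dy$ would be mobile for a Weierstrass point $y$. So the difference map $Y\times Y\to A$ is injective off the diagonal. Its image therefore contains no translate of a non-zero abelian subvariety, as such a translate would admit a non-constant rational map to $Y$. By Raynaud's theorem [Ra], the image contains only finitely many torsion points. Hence there are only finitely many pairs $y\ne y'$ with $y-y'$ torsion. Enlarge $K$ so that all these points are rational, and so that $\pi$ is defined over $K$ and has equal geometric and arithmetic monodromy groups.

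Take a large place $v$. By Chebotarev's theorem for function fields there is $t_0\in\mathcal O_v$ over which the reduction of $\pi$ is étale, with Frobenius a $d$-cycle. Let $F_1$ be as in Proposition 3, and put
$$H=\mathrm{Hom}_{F_1}(\mathrm{Lie}\,J_{F_1},\mathrm{Lie}\,A_{F_1}).$$
Let $F/K_v$ be unramified, of degree prime to $d$ and larger than $\dim_{K_v}H$. Let $F_d/F$ be the unramified extension of degree $d$.

For $t$ in a small disc $\Delta\subset F$ about $t_0$ we have $X_t=\mathrm{Spec}\,F_d$. This fibre is given by a point $x(t)\in X(F_d)$ that depends analytically on $t$. A point $y\in Y(X_t)=Y(F_d)$ has a trace $\mathrm{Tr}\,y\in A(F)$. It also has a divisor of degree $d$, namely the sum of its conjugates.

**Lemma 5** *There is $c\in\mathrm{Lie}\,A_F$ such that for every $t\in\Delta$ some $y\in Y(X_t)\cap A(X_t)_\infty$ has mobile divisor and satisfies $\log\mathrm{Tr}\,y=c$.*

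**Proof:** For each $t$, the points of $Y(X_t)\cap A(X_t)_\infty$ with mobile divisor form a compact set. So it is enough to find a common value $c$ for finitely many points $t_1,\dots,t_r$. Let $Z_1,\dots,Z_r$ be their fibres. Fix $n$, and let $M_0$ be given by Proposition 2.

We first use Proposition 2 for an auxiliary map, namely $u\mapsto(u-1)\cdots(u-r)$ from $\mathbf P^1$ to $\mathbf P^1$, and for its single fibre $Z_0$ over 0. Note that $A(Z_0)=A(F)^r$. Apply the proposition over a sufficiently large number field $M_1\supset M_0$ that is dense in $F$, choosing the parameter to have valuation $-1$ at some place. The fibre is then totally ramified at that place, so it is the spectrum of a field $M$. This field has $r$ distinct places $w_k$, with $M_1$-isomorphisms $M_{w_k}\cong F$, and
$$A(M)\longrightarrow\prod_kA(M_{w_k})=A(Z_0)\quad\text{has image in }A(Z_0)_n.\tag{3}$$

Now apply Proposition 2 to $\pi$ and this $M$. We get infinitely many $t\in M$. Each $X_t$ is the spectrum of a field, since $Z_1$ is. As alternative 2 fails, the points of the sets $Y(X_t)$ give infinitely many $M$-rational divisors of degree $d$. So one of these points $y$ has mobile divisor.

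The images $y_k\in Y(Z_k)$ of $y$ have mobile divisors and lie in $A(Z_k)_n$. Their traces are the localisations of one point of $A(M)$, so $(\mathrm{Tr}\,y_k)_k\in A(Z_0)_n$ by (3).

These are closed conditions on $(y_k)$ in the compact space $\prod_kY(Z_k)$, and they become stronger as $n$ grows. So some tuple satisfies them for all $n$. The Jacobian of $\mathbf P^1$ is zero. Proposition 3, applied to $Z_0$, therefore shows that the points $\mathrm{Tr}\,y_k$ all have the same logarithm. ∎

Put $f(t)=\log(d\,x(t)-X_t)$. Apply Proposition 3 with $m=d\,x(t)-X_t$ and the point $y$ of Lemma 5. For every $t\in\Delta$ we get $y\in Y(F_d)$ and $\alpha\in H$ with
$$d\log y-c=\alpha f(t).\tag{4}$$

Here $\alpha\ne0$. Otherwise $dy-\mathrm{Tr}\,y$ would be torsion, and so would $y-\sigma y$ for every $\sigma\in\mathrm{Gal}(F_d/F)$. By our choice of $K$ this forces $y=\sigma y$. The divisor of $y$ would then be $dy$, which is not mobile. (The mobile locus is defined over $K$, so the hypothesis also applies to points over $\overline K_v$.)

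We next show that one $\alpha$ works along a whole germ. Put $F'=F_1F_d$. The map $y\mapsto d\log y-c$ is an immersion. It maps $Y(F')$ into finitely many analytic arcs over $F'$, each cut out in a polydisc by finitely many analytic equations $\Phi=0$.

Suppose that $(\alpha,t)$ solves (4), but that the germ of $\alpha f$ at $t$ does not lie in the corresponding arc. Then for one of the equations $\Phi$ and some $j\ge0$ we have
$$\partial_t^j\,\Phi(\alpha f(t))=0,\qquad\partial_t^{j+1}\Phi(\alpha f(t))\ne0.$$
By the implicit function theorem, all such $t$ lie in the images of countably many Lipschitz maps from subsets of $H$ to $F'$. Since $\dim_{K_v}H<[F:K_v]$, these images meet $F$ in a set of Haar measure zero.

So for some $t\in\Delta$ and some $\alpha\neq0$ the germ does lie in the arc. We obtain an analytic germ $\psi$ of a map from $X$ to $Y$ over $F'$ such that
$$d\log\psi(x)-c=\alpha\log(dx-X_t).$$
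The class of the fibre $X_t$ does not depend on $t$. Differentiating, we find that $\psi^*$ acts on $H^0(Y,\Omega^1)$ as the transpose of $\alpha$. In particular $\psi$ is not constant, and it pulls regular differentials on $Y$ back to regular differentials on $X$.

As $Y$ is not hyperelliptic, ratios of regular differentials generate $F'(Y)$. Hence $\psi^*F'(Y)\subset F'(X)$. This gives a non-constant morphism $X\to Y$ over $F'$, and by specialisation one over $\overline K$.

Finally, an abstract map with finite fibres rules out alternative 2, because $\phi(x)\in Y(M(x))$. ∎

### 4.2 Proof of Theorem 2

Let $g\ge4$ and $d=\lfloor(g+3)/2\rfloor$, so that $d\le g-1$. Let $U_g$ be a dense open set of curves $Y$ with the following properties.

(a) $W_{g-1}(Y)$ contains no translate of a non-zero abelian subvariety.

(b) If an effective divisor of degree $k\le g-1$ has $h^0\ge2$ and is supported on at most $h$ points, then $k+h\ge g+1$.

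(c) $Y$ has a simply branched map of degree $d$ to $\mathbf P^1$. Its monodromy group is then $S_d$.

(d) $Y$ has no non-trivial automorphism, and no non-constant map to a curve of genus $g'$ with $2\le g'<g$.

Such a set exists, and (c) and (d) are classical. For (b), removing base points gives a map to $\mathbf P^1$ with at most $2g-1+k+h$ branch points. Curves with such a map depend on at most $2g-4+k+h$ parameters, which is less than $3g-3$ if $k+h\le g$.

For (a) we use a theorem of Bogomolov [B, Theorem 1]. It says that the maximal translates of abelian subvarieties inside a subvariety of a polarised abelian variety have degree bounded in terms of the dimensions and degrees involved. Having a proper non-zero abelian subvariety of bounded degree is a constructible condition, and the generic Jacobian is simple.

By (a), a divisor of degree at most $g-1$ on $Y$ is mobile only if $h^0\ge2$. In particular, by (b), no divisor $ky$ with $k\le g-1$ is mobile.

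**Proof of part 2 of Theorem 2:** Exchanging the curves if necessary, we have $X\in U_{g'}$ and $Y\in U_g$ with $g'\le g$. Apply Theorem 3 to the map on $X$ given by (c), whose degree is at most $g-1$. We get a non-constant morphism $X\to Y$, which is an isomorphism because $g'\le g$. By (d) the isomorphism is unique, so it is defined over $K$. ∎

For part 1 we have to check the hypothesis of Theorem 3 on the unknown curve $X$. We do this by comparing ramification.

**Lemma 6** *Let $\phi$ be an abstract map with finite fibres from a curve $X$ to a curve $Y$. Fix $k$ and $h$. Suppose that for infinitely many primes $p$ there are a number field $M\supset K$ and infinitely many $M$-rational effective divisors of degree $k$ on $X$, on whose supports an inertia subgroup of $G_M$ above $p$ has at most $h$ orbits. Then $Y$ has a mobile divisor of degree $k$ supported on at most $h$ points.*

**Proof:** For each such $p$ the images under $\phi$ are infinitely many $M$-rational divisors, so one of them is mobile. Inertia acts trivially on reductions, so the reduction of this divisor is supported on at most $h$ points. Thus the mobile locus and the locus of divisors supported on at most $h$ points meet modulo infinitely many primes. Both are closed in $Y^{(k)}$, so they meet. ∎

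**Lemma 7** *Let $Y\in U_g$ with $g\ge6$, and let $X$ be a curve of genus at least 2 that has an abstract map to $Y$ with finite fibres. Then no divisor $dx$ on $X$ is mobile.*

**Proof:** We enlarge $K$ whenever necessary. Suppose that some function on $X$ has a single pole, of order $k\le g-1$. At a large place $v$, its fibres over points of valuation $-1$ are totally ramified. Lemma 6 with $h=1$ then gives a mobile divisor $ky$, which is impossible. So
$$\text{no function on $X$ has a single pole of order at most } g-1.\tag{5}$$
In particular $h^0(dx)=1$ for all $x$.

Suppose now that $[dx]+B\subset W_d(X)$ for an abelian subvariety $B\ne0$. Near $dx$ the map $X^{(d)}\to W_d(X)$ is an isomorphism. So each $b\in B$ near 0 determines a divisor $D_b$ in the class $[dx]+b$.

Let $z$ be a uniformiser at $x$, and let $b(u)=\exp(u\beta)$ be a formal one-parameter subgroup of $B$, with $\beta\neq0$. The values of $z$ on $D_{b(u)}$ are Puiseux series $z_1(u),\dots,z_d(u)$. Write their power sums as $p_k(u)=\sum_ip_{k,i}u^i$. For every regular differential $\omega=\sum_k\omega_kz^{k-1}dz$ on $X$, the Abel-Jacobi map gives
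$$\sum_{k\geq 1}\omega_k\,p_k(u)/k=u\,\omega(\beta).$$
Compare coefficients of $u^i$ for $i\ge2$. By Serre duality, $\sum_kp_{k,i}z^{-k}/k$ is the principal part of a function on $X$ that is regular away from $x$.

Let $\lambda$ be the least order of the $z_j(u)$, and let $\nu$ be the number of $j$ that attain it. We have $\lambda\le1$, since the right side above has a linear term for some $\omega$. The power sums of the $\nu$ leading coefficients cannot vanish for $\nu$ consecutive exponents. So there is a $k$ with
$$1/\lambda<k\le1/\lambda+\nu$$
for which $p_k$ has order exactly $i=k\lambda$. Then $i\ge2$, $p_{k,i}\ne0$, and $p_{k',i}=0$ for $k'>k$. Hence some function on $X$ has a single pole, of order $k$.

If $\lambda=1$, then $k\le d+1\le g-1$, contrary to (5). So $\lambda<1$. Its denominator $e\geq 2$ divides $\nu$, and $k\le e+\nu$.

The numbers $\lambda$ and $\nu$ are read off from the Newton polygon of $\prod_j(T-z_j)$, whose coefficients are regular functions on $B$ near 0. Let $v$ be a large place. Truncate the local coordinates of $b(u)$ at a fixed high order, and substitute a uniformiser of $K_v$ for $u$. This gives a point of $B(K_v)$. For all $b$ near that point, exactly $\nu$ of the values of $z$ on $D_b$, counted with multiplicity, have valuation $\lambda$. Inertia therefore has at most $d-\nu+\nu/e$ orbits on the support of $D_b$.

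Infinitely many such $b$ are rational over one number field $M\subset K_v$. To see this, take one algebraic $b$, and add to it $v$-adically small multiples of a non-torsion point of $B(K_v\cap\overline K)$. Lemma 6 and (b) now give
$$\nu-\nu/e\le2d-g-1.$$

If $g$ is even the right side is 1, so $(e,\nu)=(2,2)$ and $k\le4$. If $g$ is odd it is 2, so $(e,\nu)$ is $(2,2)$, $(2,4)$ or $(3,3)$, and $k\le6$. In both cases $k\le g-1$, contrary to (5). ∎

**Proof of part 1 of Theorem 2:** Suppose that $X$ has genus at most 1. Then over some number field $M$ its points generate infinitely many quadratic extensions, and so do the points of $Y$. This is impossible, because by (a) and (b) no divisor of degree 2 on $Y$ is mobile.

So $X$ has genus at least 2, and there are abstract maps with finite fibres in both directions. By Lemma 7, no divisor $dx$ on $X$ is mobile. Apply Theorem 3, with the roles of the curves exchanged, to the map on $Y$ given by (c). We get a non-constant morphism $Y\to X$. By (d) it is an isomorphism and is defined over $K$. ∎

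**Remarks:**

1. The proof works equally well if $\mathcal L(X)$ and $\mathcal L(Y)$ agree up to finitely many fields, a variant also raised in [MR]. After enlarging $K$, one sends the finitely many exceptional points to a rational point.

2. The hypothesis on $dy$ in Theorem 3 is what excludes the solution $\alpha=0$ of (4). Without it, our method cannot rule out that $Y$ acquires new points that are $v$-adically very close to its old ones. This is why hyperelliptic curves and curves of genus 3 are not covered.

## 5 Rational varieties

Rigidity fails as soon as the target contains a rational curve. This applies to every flag variety of positive dimension of a split semisimple group.

**Proposition 4** *Let $X$ have positive dimension, and suppose that there is a non-constant morphism $\mathbf P^1\to Y$ over $K$. Then uncountably many abstract maps from $X$ to $Y$ specialise mod $v$ for almost all $v$. If $X(K)$ is infinite, they induce uncountably many maps $X(K)\to Y(K)$. In particular they do not all come from morphisms.*

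**Proof:** Enlarge $S$ so that $\mathbf P^1\to Y$ extends to the models. Enumerate the closed points $x_1,x_2,\dots$ of $X$, and let $T_j$ be the reduced closure of $\{x_1,\dots,x_j\}$ in the model of $X$. It is finite over the ring of $S$-integers, and hence affine. So $\mathcal O(T_{j+1})\to\mathcal O(T_j)$ is surjective.

An element of $\varprojlim\mathcal O(T_j)$ defines an equivariant map $X(\overline K)\to\mathbf A^1(\overline K)$ that specialises mod every $v\notin S$. At each step there are infinitely many choices for the value at $x_{j+1}$, and these have infinitely many images in $Y$. The assertions follow, since there are only countably many morphisms. ∎

**Remark on earlier work:** The gluing in Lemma 4 is patching in the sense of Harbater [H], and $R$ is a smoothing of a comb as in Kollár [Ko]. Property 2 of Lemma 3 is a form of the Scholz condition of inverse Galois theory. That fibres can detect the absence of a section is the theme of [GHMS], over the complex numbers. Proposition 1 is in the spirit of Wiesend's class field theory [W]. The use of homotheties in Section 3.2 follows the Kummer theory of Bashmakov and Ribet, as does [KP]. The local behaviour of fields generated by points of curves, which enters in Lemmas 6 and 7, is studied in [BCLV] and [VV].
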